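\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Dynamics for the saturated critical gKdV equation]{A short proof of the trichotomy near the ground state for the saturated $L^2$ critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_tu+(u_{xx}+u^5-\gamma u|u|^{q-1})_x=0$ with $q>5$ and $\gamma>0$ small. Y.~Lan proved that a solution which starts near the ground state and decays on the right either converges to a solitary wave, or blows down at the scale $t^{2/(q+1)}$, or leaves a neighborhood of the solitary waves. We give a short proof of this theorem, including the existence of the three regimes and the stability of the first and the last. The proof uses no refined profile and no system of ordinary differential equations for the parameters. Its main point is that one explicit correction makes the localized virial functional of Martel and Merle monotone. It also weakens the decay assumption from the weight $x^{10}$ to the weight $x$.
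\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Fix $q>5$ and set
\[
m=\frac{q-5}{2},\qquad f_\omega(z)=z^5-\omega z|z|^{q-1},\qquad F_\omega(z)=\frac{z^6}{6}-\frac{\omega|z|^{q+1}}{q+1}.
\]
For small $\gamma>0$ we study the real solutions of
\begin{equation}\label{eq}\tag{${\rm gKdV}_\gamma$}
\partial_tu+\big(u_{xx}+f_\gamma(u)\big)_x=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
We use the standard Cauchy theory \cite{Ka,KPV}. The problem is locally well posed in $H^1$, with continuous dependence on the data and persistence of $H^3$ regularity. The flow preserves $M(u)$ and $E_\gamma(u)$, where
\[
M(v)=\int v^2,\qquad E_\omega(v)=\int\Big(\frac12v_x^2-F_\omega(v)\Big).
\]
These two quantities bound the $H^1$ norm (see Lemma \ref{Lapriori}), so all solutions are global. Rescaling changes the strength of the saturation: if $v(y)=\lambda^{1/2}u(\lambda y+x_0)$ and $\omega=\gamma\lambda^{-m}$, then $M(v)=M(u)$ and $E_\omega(v)=\lambda^2E_\gamma(u)$.

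Fix a small $\omega^*=\omega^*(q)>0$. For $0\le\omega<\omega^*$, let $\cQ_\omega$ be the positive, even, decaying solution of
\begin{equation}\label{ode}
\cQ_\omega''-\cQ_\omega+f_\omega(\cQ_\omega)=0,
\end{equation}
and let $Q(y)=\cQ_0(y)=3^{1/4}\cosh^{-1/2}(2y)$. Then $\lambda^{-1/2}\cQ_{\gamma\lambda^{-m}}(\cdot/\lambda)$ is the profile of a solitary wave of \eqref{eq} with speed $\lambda^{-2}$.

\subsection{Results for the $L^2$ critical equation}
For $\gamma=0$, the study of the flow near $Q$ was begun by Martel and Merle \cite{MM1,MM2,MM3} and by Merle \cite{M2}. Martel, Merle and Rapha\"el \cite{MMR} classified the solutions with data in
\[
\cA_{\alpha_0}=\Big\{u_0=Q+\e_0:\ \|\e_0\|_{H^1}<\alpha_0,\ \int_{x>0}x^{10}\e_0^2<1\Big\}.
\]
Such a solution blows up at the rate $(T-t)^{-1}$, converges to a solitary wave, or moves away from the solitary waves. The second behavior occurs on a hypersurface which separates the other two \cite{MMNR}, and a recent preprint \cite{ZLL} obtains scattering in the third case. The method of \cite{MMR} rests on a deformed profile $Q_b$ and on a mixed energy--virial functional. It remains the standard tool near $Q$; see for instance \cite{MP}.

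\subsection{The saturated problem}
Saturation prevents blow-up, and letting it vanish is one way to continue a singular solution; see \cite{M1} for the Schr\"odinger equation and \cite{Lan2} for gKdV. Asymptotic stability of an individual solitary wave is known for general nonlinearities \cite{MM4}, in a neighborhood which depends on the wave. Lan \cite{Lan} adapted the method of \cite{MMR} to describe the flow of \eqref{eq} on all of $\cA_{\alpha_0}$, uniformly for small $\gamma$, and found a blow-down regime. We know of no other proof of his theorem.

\subsection{Statement of the main result}
Define the tube
\[
\cT_{\alpha,\gamma}=\Big\{v\in H^1:\ \inf_{\substack{\lambda_0>0,\ x_0\in\R\\ \gamma\lambda_0^{-m}<\omega^*}}\Big\|v-\lambda_0^{-1/2}\cQ_{\gamma\lambda_0^{-m}}\Big(\frac{\cdot-x_0}{\lambda_0}\Big)\Big\|_{L^2}<\alpha\Big\}
\]
and the set of data
\[
\cB_{\alpha_0}=\Big\{u_0\in H^1:\ \|u_0-Q\|_{H^1}<\alpha_0,\ \int_{x>0}x\,u_0^2<\infty\Big\}\supset\cA_{\alpha_0}.
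\]

\begin{theorem}[Dynamics near the ground state]\label{T}
For every $q>5$ there is $\alpha^*(q)>0$ with the following property. Let $0<\gamma\ll\alpha_0\ll\alpha^*<\alpha^*(q)$ and $u_0\in\cB_{\alpha_0}$. Then the solution $u$ of \eqref{eq} is in exactly one of three regimes.

\smallskip\noindent{\rm(Soliton)} $u(t)\in\cT_{\alpha^*,\gamma}$ for all $t\ge0$, and there are $\lambda_\infty\in(0,\infty)$ and a $C^1$ function $x(t)$ such that, as $t\to\infty$,
\[
\lambda_\infty^{1/2}u(t,\lambda_\infty\cdot+x(t))\to\cQ_{\gamma\lambda_\infty^{-m}}\ \text{ in }H^1_{\rm loc},\qquad \frac{x(t)}{t}\to\frac1{\lambda_\infty^2}.
\]

\noindent{\rm(Blow down)} $u(t)\in\cT_{\alpha^*,\gamma}$ for all $t\ge0$, and there are $C^1$ functions $\lambda(t)$, $x(t)$ such that $\lambda(t)^{1/2}u(t,\lambda(t)\cdot+x(t))\to Q$ in $H^1_{\rm loc}$ as $t\to\infty$ and, for large $t$,
\begin{equation}\label{rates}
\lambda(t)\asymp(\gamma t)^{\frac2{q+1}},\qquad x(t)\asymp\gamma^{-\frac4{q+1}}\,t^{\frac{q-3}{q+1}}.
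\end{equation}

\noindent{\rm(Exit)} $u(t)\notin\cT_{\alpha^*,\gamma}$ for some $t\in(0,\infty)$.

\smallskip
Each regime occurs for some data in $\cA_{\alpha_0}$. The data leading to {\rm(Soliton)}, and those leading to {\rm(Exit)}, form open subsets of $\cB_{\alpha_0}$ for the $H^1$ topology.
\end{theorem}

\noindent\emph{Comments on Theorem \ref{T}.}

\emph{1. Relation with Lan's statement.} Restricted to $\cA_{\alpha_0}$, this is \cite[Theorem~1.3]{Lan}. There the blow-down rates are written with the symbol $\sim$ and proved as two-sided bounds. In \eqref{rates} the dependence on $\gamma$ is explicit, and the constants depend only on $q$. The companion result \cite[Theorem~1.4]{Lan}, on the limit $\gamma\to0$ for fixed data, is not treated here.

\emph{2. What is simpler.} The proof in \cite{Lan} constructs a profile $Q_{b,\omega}$ with a truncated tail and derives sharp laws for $\lambda$, $b$ and $b/\lambda^2$. It then proves four Lyapunov inequalities under three bootstrap assumptions, and closes the bootstrap separately in each regime. We decompose the solution around an exact solitary wave and use two functionals, a mass and an energy. Their estimates hold as long as the solution stays in an $L^2$ tube, with no assumption on weighted norms or on the size of $\lambda$.

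\emph{3. Quoted results.} Besides the Cauchy theory, we use without proof only the sharp Gagliardo--Nirenberg inequality and the classical linear facts about $Q$ in Lemma \ref{Llinear}. These facts are also taken as known in \cite{Lan}.

\emph{4. Origin of the ideas.} The orthogonality conditions and the localized virial estimate come from \cite{MM1,MM3}. Primitives of the scaling direction appear as test functions in \cite{BSS,MM1,MM2}. Product terms are added to a virial functional, in order to control a discrete mode, in \cite{KMM}. The weighted identities are of the type found by Kato \cite{Ka}, and combining them with Weinstein's coercivity follows \cite{MMT}. From \cite{MMR} we take the use of an energy weight which decays faster on the left than the mass weight, and the compensation of a growing weight by a power of $\lambda$. The final connectedness argument is that of \cite{MMR,Lan}. To our knowledge, the new points are the identity \eqref{key} and the derivation of the rates without a law for $\lambda$.

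\subsection{Notation}\label{Snot}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R)$, and
\[
\Lambda v=\tfrac12v+yv',\qquad L_\omega v=-v''+v-f_\omega'(\cQ_\omega)v,\qquad L=L_0.
\]
The constants are chosen in the following order. First $B=B(q)$ is large, and $\alpha^*(q)=\frac12B^{-4}$. Thus
\[
\kappa:=2\alpha^*\le B^{-4}.
\]
Next $\alpha_0$ is small in terms of $q$ and $\alpha^*$. Finally $\gamma/\alpha_0$ is small in terms of $q$. The constants $C$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $q$. \emph{Before Section \ref{Srigid} they are independent of $B$.}

\subsection{Outline of the proof}

\subsubsection{Decomposition of the flow}
After rescaling and translating, we write the solution as $\cQ_\omega+\e$, with $\omega=\gamma\lambda^{-m}$. The component $a=(\e,\cQ_\omega)$ is not removed. It plays the role of the parameter $b$ of \cite{MMR,Lan}.

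\subsubsection{Monotonicity formulas}
The virial estimate at scale $B$ controls a local quadratic norm $\cD$ of $\e$, up to an error $a^2$. We find a linear functional $J$ of $\e$ such that, in the rescaled time $s$,
\[
\frac{d}{ds}(aJ)=2a^2+O(B^{-1/2}\cD).
\]
This removes the error, and gives a decreasing functional $\cM$ which measures the excess of mass near the wave and to its right. The corresponding energy $\cE/\lambda^2$ is decreasing up to a small fraction of the loss of $\cM$.

\subsubsection{Rigidity}
If the solution stays in the tube, then $\cD$ is integrable and $\omega$ has a limit. A positive limit gives (Soliton). If the limit is zero, the two monotonicity formulas show that $\cM\lesssim\omega$, and that $|a|\gtrsim\omega$ on average. Hence $\lambda$ takes a rescaled time of order $1/\omega$ to double, which gives \eqref{rates}.

\section{Ground states and decomposition of the flow}

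\subsection{The linearized operator and the ground states}

\begin{lemma}[Linear facts, \cite{W2,MM1,MMR}]\label{Llinear}
We have $\ker L=\R Q'$ and $L\Lambda Q=-2Q$. Let $V_1=5Q^4$ and $V_3=5Q^4-20yQ^3Q'$. There is $\mu\in(0,1)$ such that, for $j\in\{1,3\}$ and $v\in H^1$,
\begin{equation}\label{coer0}
\int\big(jv_y^2+v^2-V_jv^2\big)\ge\mu\|v\|_{H^1}^2-\frac1\mu\big[(v,Q)^2+(v,\Lambda Q)^2+(v,y\Lambda Q)^2\big].
\end{equation}
\end{lemma}

The first sentence and the case $j=1$ are recorded in \cite[Lemma 2.1]{MMR}. The case $j=3$ is the virial inequality of \cite[Proposition 4]{MM1}, which also underlies \cite[Lemma 3.4]{MMR}. Note that \eqref{coer0} is equivalent to coercivity on the orthogonal complement of the three functions.

\begin{lemma}[Ground states]\label{Lground}
The family $\cQ_\omega$ extends to $|\omega|\le\omega^*$ and is $C^1$ in $\omega$, with
\begin{equation}\label{decay}
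|\partial_y^i\cQ_\omega|+|\partial_y^i\partial_\omega\cQ_\omega|\lesssim e^{-3|y|/4},\qquad i=0,1,2.
\end{equation}
The mass $M(\cQ_\omega)$ is strictly increasing in $\omega$. With $k=\frac1{q+1}\int Q^{q+1}$,
\begin{equation}\label{MEQ}
M(\cQ_\omega)-M(Q)=(m+2)k\omega+O(\omega^2),\qquad 2E_\omega(\cQ_\omega)=-mk\omega+O(\omega^2).
\end{equation}
\end{lemma}

We denote by $d(\omega)=2k\omega+O(\omega^2)$ the sum of the two quantities in \eqref{MEQ}.

\begin{proof}
Let $X_i$ be the Banach space of even $C^i$ functions whose derivatives of order at most $i$ are $O(e^{-3|y|/4})$. From $X_2$ to $X_0$, the operator $1-\partial_y^2$ is invertible, multiplication by $Q^4$ is compact, and $L$ is injective. So $L$ is invertible, and the implicit function theorem gives a $C^1$ curve of solutions of \eqref{ode} in $X_2$ through $Q$. They are positive, because the first integral $v'^2=v^2-2F_\omega(v)$ would make any zero a double zero. This proves \eqref{decay}.

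Let $I(\omega)=\frac1{q+1}\int\cQ_\omega^{q+1}=k+O(\omega)$. Since $\cQ_\omega$ is a critical point of $2E_\omega+M$, we have $d'=2I$. For the same reason
\[
E_\omega\big(\theta^{1/2}\cQ_\omega(\theta\,\cdot)\big)=\theta^2E_\omega(\cQ_\omega)+(\theta^{m+2}-\theta^2)\,\omega I
\]
is stationary at $\theta=1$, so $2E_\omega(\cQ_\omega)=-m\omega I$. This gives \eqref{MEQ}. In particular the $C^1$ function $M(\cQ_\omega)$ has a positive derivative near $0$.
\end{proof}

\subsection{Geometrical decomposition}
From now on $u$ solves \eqref{eq} with $u_0\in\cB_{\alpha_0}$. The next lemma shows that the saturating term can always be estimated like a quintic term, and that $\omega$ is automatically small.

\begin{lemma}[Bounds from the conservation laws]\label{Lapriori}
For all $t\ge0$,
\begin{equation}\label{Linf}
\gamma\|u(t)\|_{L^\infty}^{q-5}\lesssim1.
\end{equation}
If $\omega_1=\gamma\lambda_1^{-m}<\omega^*$ and $v=\lambda_1^{1/2}u(t,\lambda_1\cdot+x_1)$ satisfies $\|v-\cQ_{\omega_1}\|<\kappa$, then $\omega_1\le\kappa$.
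\end{lemma}

\begin{proof}
We have $|E_\gamma(u_0)|+|M(u_0)-M(Q)|\lesssim\alpha_0$. Since $F_\gamma(z)>0$ only if $\gamma|z|^{2m}\lesssim1$, we have $F_\gamma(z)\le C\gamma^{-2/m}z^2$. Hence $\|u_x\|^2\lesssim\gamma^{-2/m}$, and \eqref{Linf} follows from $\|u\|_{L^\infty}^2\le\|u\|\|u_x\|$.

The sharp Gagliardo--Nirenberg inequality \cite{W1}, $\int u^6\le3\big(M(u)/M(Q)\big)^2\int u_x^2$, gives
\[
\frac{\gamma}{q+1}\int|u|^{q+1}\le E_\gamma(u_0)+C\alpha_0\|u_x\|^2\lesssim\alpha_0\gamma^{-2/m}.
\]
After rescaling, this reads $\omega_1^{1+2/m}\int|v|^{q+1}\lesssim\alpha_0$. Since $\int_{-1}^1v^2\gtrsim1$, we obtain $\omega_1^{1+2/m}\lesssim\alpha_0$.
\end{proof}

We work in a tube twice as wide as that of the theorem. Let
\[
t^*=\sup\{T>0:\ u(t)\in\cT_{\kappa,\gamma}\text{ for }0\le t\le T\}\in(0,\infty].
\]

\begin{lemma}[Decomposition]\label{Ldec}
There are $C^1$ functions $\lambda(t)>0$ and $x(t)$ on $[0,t^*)$ such that $\omega=\gamma\lambda^{-m}$ and $\e(t,y)=\lambda^{1/2}u(t,\lambda y+x(t))-\cQ_\omega(y)$ satisfy
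\begin{equation}\label{orth}
(\e,\Lambda Q)=(\e,y\Lambda Q)=0,\qquad\|\e\|+\omega\lesssim\kappa,\qquad\|\e(0)\|+|\lambda(0)-1|\lesssim\alpha_0.
\end{equation}
Moreover $(\lambda(t),x(t),\e(t))\in\R^2\times H^1$ is a continuous function of $u(t)\in H^1$.
\end{lemma}

The standard proof is in Appendix \ref{App}. We write $\cQ=\cQ_\omega$, $f=f_\omega$, $F=F_\omega$, and
\[
g=f(\cQ+\e)-f(\cQ),\qquad r=g-f'(\cQ)\e,\qquad G=F(\cQ+\e)-F(\cQ)-f(\cQ)\e.
\]
We use the weights
\[
\rho=\frac1{\cosh(y/B)},\quad\ \varphi=1+\tanh\frac yB,\quad\ \psi=\frac1{1+B^{-2}e^{-4y/B}},\quad\ \zeta=e^{-2|y|/B}.
\]
They satisfy $\varphi'=\rho^2/B$, $\psi'=\frac4B\psi(1-\psi)$ and
\begin{gather}
\zeta^2\le\rho^2\le2\varphi,\qquad\zeta^2\le\varphi,\qquad\zeta^2\le(1+B^{-2})\psi,\qquad\psi\le B^2\varphi,\label{w1}\\
B^{-3}\rho^4\lesssim\psi'\lesssim B\rho^4,\qquad|\psi'''|\le\psi'\le1-\psi\le B^{-2}e^{4|y|/B}.\label{w2}
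\end{gather}
Finally we set
\[
a=(\e,\cQ),\quad\ \ell=\|\rho\e\|,\quad\ \cD=\int\rho^2(\e_y^2+\e^2),\quad\ \cN=\int(\psi\e_y^2+\varphi\e^2).
\]
Thus $|a|\lesssim\ell\lesssim\kappa$ and $\ell^2\le\min(\cD,2\cN)$. We do not assume that $\cD$ or $\cN$ is small.

\begin{lemma}[Estimates at a fixed time]
For $h\in\{\rho^2,\varphi,\psi\}$,
\begin{equation}\label{NL}
\int h\Big(|2G-5Q^4\e^2|+|\e g-5Q^4\e^2|+|r-10Q^3\e^2|\Big)\lesssim\kappa\int h(\e_y^2+\e^2).
\end{equation}
Moreover,
\begin{gather}
\int\psi'\big(|G|+|\e_yg_y|\big)\lesssim B^{-2}(\cD+\cD^2),\label{NL2}\\
\int V_j\e^2\le\Big(1-\frac\mu4\Big)\int\zeta^2(j\e_y^2+\e^2)+Ca^2,\qquad j=1,3.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
Since $|h'|\le h$, integrating $(\sqrt h\,\e^2)_y$ gives, as in \cite{M2}, the first of the bounds
\begin{equation}\label{sob}
\|\sqrt h\,\e^2\|_{L^\infty}^2\lesssim\kappa^2\int h(\e_y^2+\e^2),\qquad\int h|\e|^p\lesssim\kappa^{p-2}\int h(\e_y^2+\e^2).
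\end{equation}
The second follows for $p=6$, and then for $2\le p\le6$ by H\"older's inequality.

By \eqref{Linf}, $\omega\|\cQ+\e\|_{L^\infty}^{q-5}\lesssim1$. Hence $|f^{(i)}(z)|\lesssim|z|^{5-i}$ for $0\le i\le3$ and all $z$ between $\cQ$ and $\cQ+\e$. By Taylor's formula and \eqref{decay}, the sum of the three absolute values in \eqref{NL} is $O(\kappa\e^2+|\e|^3+\e^6)$. So \eqref{NL} follows from \eqref{sob}.

From $g_y=f'(\cQ+\e)\e_y+\big(f'(\cQ+\e)-f'(\cQ)\big)\cQ'$ we get
\[
|G|+|\e_yg_y|\lesssim e^{-|y|/2}(\e_y^2+\e^2)+\e^4+\e^4(\e_y^2+\e^2).
\]
By \eqref{w2}, the first term contributes $O(B^{-2}\cD)$ to \eqref{NL2}. By $\psi'\lesssim B\rho^4$ and \eqref{sob} with $h=\rho^2$, the others contribute $O(B\kappa^2(\cD+\cD^2))$.

For \eqref{coer}, apply \eqref{coer0} to $v=\zeta\e$. We have $|\zeta'|\le2\zeta/B$ and $1-\zeta^2\le4|y|/B$. Hence $(1-\zeta^2)|V_j|\lesssim\zeta^2/B$ and, by \eqref{orth},
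\[
|(v,Q)-a|+|(v,\Lambda Q)|+|(v,y\Lambda Q)|\lesssim B^{-1}\|v\|.
\]
This gives \eqref{coer} with the factor $1-\mu/3+C/B$.
\end{proof}

\subsection{Modulation equations}
We use the time $s=\int_0^t\lambda^{-3}$, which ranges over an interval $[0,s^*)$. Set
\begin{gather*}
\beta=\frac{\lambda_s}\lambda,\qquad\nu=\frac{x_s}\lambda-1,\qquad\sigma=|\beta|+|\nu|,\qquad\Gamma=\Lambda\cQ+m\omega\partial_\omega\cQ,\\
S=\beta\Gamma+\nu\cQ',\qquad W=\e_{yy}+g,\qquad\mathfrak e=\e_y^2-2G.
\end{gather*}
By \eqref{ode}, the conservation laws read
\begin{equation}\label{cons}
M(u_0)=M(\cQ)+2a+\int\e^2,\qquad2\lambda^2E_\gamma(u_0)=2E_\omega(\cQ)-2a+\int\mathfrak e.
\end{equation}

\begin{proposition}\label{Pid}
Let $Z$ and $h$ be smooth, with $Z$ and $h'$ in the Schwartz class. On $[0,s^*)$,
\begin{equation}\label{idL}
\frac d{ds}(\e,Z)=-(\e,L_\omega Z')+(r,Z')+\beta\big[(\Gamma,Z)-(\e,\Lambda Z)\big]-\nu(\cQ+\e,Z'),
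\end{equation}
\begin{multline}\label{idM}
\frac d{ds}\int h\e^2=-\int h'\big[3\e_y^2+(1+\nu+\beta y)\e^2-2(\e g-G)\big]\\
+\int h'''\e^2+2\int h(\e S-r\cQ'),
\end{multline}
and, if $u_0\in H^3$,
\begin{multline}\label{idE}
\lambda^2\frac d{ds}\Big(\frac1{\lambda^2}\int h\mathfrak e\Big)=-\int h'\big[W^2+2\e_{yy}^2+(1+\nu+\beta y)\mathfrak e-2\e_yg_y\big]\\
+\int h'''\e_y^2+2\int h\big[\e_yS_y-f'(\cQ)\e S+r\cQ'\big].
\end{multline}
Moreover,
\begin{equation}\label{mod}
\sigma\lesssim\ell+\kappa\cD,\qquad\sigma\ell\lesssim\cD,\qquad\Big|\frac d{ds}\|\e\|^2\Big|\lesssim\cD,\qquad|a_s|\lesssim\cD+\kappa\sigma.
\end{equation}
\end{proposition}

\begin{proof}
We compute in the original variables. Let $y=(x-x(t))/\lambda$, $R=\lambda^{-1/2}\cQ(y)$ and $w=u-R$. By \eqref{eq} and \eqref{ode},
\[
\lambda^3y_t=-(1+\nu+\beta y),\qquad\lambda^{7/2}R_t=-\cQ'-S,\qquad\lambda^{7/2}w_t=S-W_y.
\]
Differentiating $(\e,Z)=\int w\,\lambda^{-1/2}Z(y)\,dx$ gives \eqref{idL}.

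Take $Z=\Lambda Q$ and $Z=y\Lambda Q$ in \eqref{idL}. By parity and $(Q',y\Lambda Q)=\|\Lambda Q\|^2$, we obtain a linear system for $(\beta,\nu)$ with matrix $\|\Lambda Q\|^2\,{\rm Id}+O(\kappa)$. Its right side is $O(\ell+\int\rho^2|r|)$, and $\int\rho^2|r|\lesssim\ell^2+\kappa\cD$ by \eqref{NL}. This proves the first bound in \eqref{mod}, and the second follows. It also shows that $\beta$ and $\nu$ depend continuously on $u(t)\in H^1$.

Now let $u_0\in H^3$. Differentiating $\int h(y)w^2\,dx$ gives
\[
\frac d{ds}\int h\e^2=-\int(1+\nu+\beta y)h'\e^2+2\int h\e(S-W_y).
\]
We integrate by parts, using $\e_yg=G_y-r\cQ'$, and obtain \eqref{idM}. The integrated form of \eqref{idM} extends to $H^1$ data by continuous dependence. Its right side is continuous in $s$, so it then holds pointwise. With $h=1$ it gives the third bound in \eqref{mod}. The fourth follows from \eqref{cons} and $\omega_s=-m\omega\beta$.

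Finally,
\[
\frac1{\lambda^2}\int h\mathfrak e=\int h(y)\Big(w_x^2-2\big[F_\gamma(R+w)-F_\gamma(R)-f_\gamma(R)w\big]\Big)dx,
\]
so the left side of \eqref{idE} equals
\[
-\int(1+\nu+\beta y)h'\mathfrak e+2\int h\big[\e_y(S-W_y)_y-g(S-W_y)+r(\cQ'+S)\big].
\]
The terms containing $W$ add up to
\[
2\int hWW_y+2\int h'\e_yW_y=-\int h'\big(W^2+2\e_{yy}^2-2\e_yg_y\big)+\int h'''\e_y^2.
\]
Since $g-r=f'(\cQ)\e$, this proves \eqref{idE}.
\end{proof}

\section{Monotonicity formulas}

\subsection{Mass and energy}
Define
\begin{equation}\label{defJ}
Z(y)=\rho^2(y)\int_0^y\Lambda Q,\qquad J=(\e,Z).
\end{equation}
Since $|Z|\lesssim\rho^2$ and $\|\rho\|^2=2B$, we have $|J|\lesssim B^{1/2}\ell$. For a constant $K=K(q)$ chosen below, independent of $B$, let
\begin{equation}\label{defME}
\begin{aligned}
\cM&=M(\cQ)-M(Q)+2a+\int\varphi\e^2-\frac KB\,aJ,\\
\cE&=2E_\omega(\cQ)-2a+\int\psi\mathfrak e.
\end{aligned}
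\end{equation}
By \eqref{cons},
\begin{equation}\label{altME}
\begin{aligned}
\cM&=M(u_0)-M(Q)+\int(\varphi-1)\e^2-\frac KB\,aJ,\\
\frac{\cE}{\lambda^2}&=2E_\gamma(u_0)+\frac1{\lambda^2}\int(\psi-1)\mathfrak e.
\end{aligned}
\end{equation}

\begin{proposition}[Monotonicity formulas]\label{Pmono}
The following hold on $[0,s^*)$.
\begin{enumerate}
\item Mass:
\begin{equation}\label{monoM}
\cM_s\le-\frac{\mu}{10B}\,\cD.
\end{equation}
\item Energy: for $s_1\le s_2$,
\begin{equation}\label{monoE}
\frac{\cE(s_2)}{\lambda^2(s_2)}\le\frac{\cE(s_1)}{\lambda^2(s_1)}+\frac CB\,\frac{\cM(s_1)-\cM(s_2)}{\min_{[s_1,s_2]}\lambda^2}.
\end{equation}
\item Expansion and coercivity:
\begin{gather}
|\cM-(m+2)k\omega-2a|+|\cE+mk\omega+2a|\lesssim\omega^2+\cN,\label{exp}\\
\frac\mu8\,\cN-Ca^2\le\cE+\cM-d(\omega)\le C\cN,\label{F}\\
\omega+\cN\lesssim\cE+\cM+\tfrac12|\cM|.\label{low}
\end{gather}
\end{enumerate}
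\end{proposition}

\begin{proof}
\textbf{Step 1: The virial estimate.} Apply \eqref{idM} with $h=B(\varphi-1)$. Then $h'=\rho^2$, $|h'''|\lesssim B^{-2}\rho^2$ and $|h-y|\le B^{-2}|y|^3$. Since $|y|\rho\le B$, \eqref{mod} gives
\[
\Big|\int(\nu+\beta y)\rho^2\e^2\Big|\lesssim B\sigma\ell\|\e\|\lesssim B\kappa\cD.
\]
By \eqref{decay}, up to errors $O(B^{-2}e^{-|y|/2})$, we may replace $h\Gamma$ by $y\Lambda Q$, and $h\cQ'$ by $yQ'$ or by $\Lambda Q-\frac12\cQ$. So \eqref{orth}, \eqref{mod} and \eqref{NL} give
\begin{gather*}
2\int h\e S=-\nu a+O(B^{-2}\cD),\\
2\int\rho^2(\e g-G)-2\int hr\cQ'=\int V_3\e^2+O(B^{-2}\cD).
\end{gather*}
Therefore
\[
\frac d{ds}\int h\e^2=-\int\rho^2(3\e_y^2+\e^2)+\int V_3\e^2-\nu a+O(B^{-2}\cD).
\]
We use \eqref{coer} with $\zeta^2\le\rho^2$, and $|\nu a|\le C(\ell+\kappa\cD)|a|\le\frac\mu{16}\cD+Ca^2$. This yields a constant $K$, independent of $B$, such that
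\begin{equation}\label{vir}
B\frac d{ds}\int(\varphi-1)\e^2\le-\frac\mu8\cD+2Ka^2.
\end{equation}

\textbf{Step 2: The correction.} We claim that
\begin{equation}\label{key}
\frac d{ds}(aJ)=2a^2+O(B^{-1/2}\cD).
\end{equation}
Apply \eqref{idL} to the function $Z$ of \eqref{defJ}. The difference
\[
Z'-\Lambda Q=(\rho^2-1)\Lambda Q+(\rho^2)'\int_0^y\Lambda Q
\]
and its first two derivatives are $O(\rho^2/B)$. Since $L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$, it follows that
\[
L_\omega Z'=-2\cQ+O(\rho^2/B),\qquad(\cQ,Z')=O(1/B).
\]
We also have $(\Gamma,Z)=0$, because $Z$ is odd, and $|Z'|+|\Lambda Z|\lesssim(1+|y|/B)\rho^2$. By the Cauchy--Schwarz inequality,
\[
|J_s-2a|\lesssim B^{-1/2}\ell+\cD+B^{1/2}\sigma\ell+B^{-1}\sigma.
\]
Multiplying by $|a|\lesssim\ell\lesssim\kappa$ and using \eqref{mod}, we get $aJ_s=2a^2+O(B^{-1/2}\cD)$. Again by \eqref{mod},
\[
|a_sJ|\lesssim(\cD+\kappa\sigma)B^{1/2}\ell\lesssim\kappa B^{1/2}\cD.
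\]
This proves \eqref{key}. For large $B$, \eqref{monoM} follows from \eqref{altME}, \eqref{vir} and \eqref{key}.

\textbf{Step 3: The energy.} Suppose first that $u_0\in H^3$, and apply \eqref{idE} with $h=\psi-1$. By \eqref{w2}, $\int(\psi'''-\psi')\e_y^2\le0$. The terms $\psi'G$ and $\psi'\e_yg_y$ are bounded by \eqref{NL2}. Next, $(1+|y|)\psi'\lesssim B^2\rho^2$ and $\int\rho^2|\mathfrak e|\lesssim\cD$, so
\[
\Big|\int(\nu+\beta y)\psi'\mathfrak e\Big|\lesssim B^2\sigma\cD\lesssim B^2\kappa(\cD+\cD^2).
\]
By \eqref{decay} and the bound on $1-\psi$ in \eqref{w2}, the last integral in \eqref{idE} is $O\big(B^{-2}(\sigma\cD^{1/2}+\cD)\big)$. Altogether, by \eqref{altME},
\[
\lambda^2\frac d{ds}\Big(\frac\cE{\lambda^2}\Big)\le-2\int\psi'\e_{yy}^2+CB^{-2}(\cD+\cD^2).
\]
An integration by parts gives $\cD\le2\ell^2+\|\e\|\,\|\rho^2\e_{yy}\|$, and hence
\[
\cD^2\lesssim\kappa^2\cD+\kappa^2B^3\int\psi'\e_{yy}^2.
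\]
So the term $\cD^2$ is absorbed, and \eqref{monoM} gives
\[
\lambda^2\frac d{ds}\Big(\frac\cE{\lambda^2}\Big)\le\frac{C}{B^2}\,\cD\le-\frac{C'}B\,\cM_s.
\]
Integration gives \eqref{monoE}, which extends to $H^1$ data by continuous dependence.

\textbf{Step 4: Expansion and coercivity.} By \eqref{NL} and \eqref{w1},
\[
2\int\psi G=5\int\psi Q^4\e^2+O(B^{-2}\cN)=O(\cN),\qquad\frac KB|aJ|\lesssim B^{-1/2}\cN.
\]
Together with \eqref{MEQ}, this gives \eqref{exp}. Since
\[
\cE+\cM-d(\omega)=\cN-2\int\psi G-\frac KB\,aJ,
\]
it also gives \eqref{F}, by \eqref{coer} with $j=1$ and \eqref{w1}. Finally \eqref{exp} implies $a^2\lesssim\kappa|a|\lesssim\kappa(|\cM|+\omega+\cN)$. Inserting this in \eqref{F} and using $d(\omega)\ge k\omega$, we obtain \eqref{low}.
\end{proof}

\subsection{Control of the tail on the right}
The decay of $u_0$ enters only through the following lemma.

\begin{lemma}\label{Ltail}
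There is $C(u_0)<\infty$ such that, for $0\le s<s^*$,
\begin{equation}\label{tail}
\int_0^s\lambda\cN\le C(u_0)+CB^3\int_0^s\lambda\cD.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=B\log(1+e^{2y/B})$. Then
\[
h'=\varphi,\qquad0<h\lesssim B+|y|,\qquad|h'''|\le\rho^2,\qquad|h-yh'|\lesssim B\rho,
\]
and $\int h\e^2(0)<\infty$ because $u_0\in\cB_{\alpha_0}$.

Identity \eqref{idM} remains valid for this weight in integrated form. Indeed, it applies to $h_N=h-h(\cdot-N)$, which satisfies $|yh_N'|\le C(B)(1+h_N)$. Gronwall's lemma bounds $\int h_N\e^2$ on compact time intervals, uniformly in $N$. We then let $N\to\infty$ by monotone and dominated convergence.

By \eqref{mod} and \eqref{NL},
\begin{gather*}
\int\varphi\big(|\nu|\e^2+|\e g-G|\big)\lesssim\cD+\kappa\int\varphi(\e_y^2+\e^2),\\
|\beta|\int|h-yh'|\e^2+\int h\,|\e S-r\cQ'|\lesssim B(\sigma\ell+\cD)\lesssim B\cD.
\end{gather*}
Hence
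\[
\frac1\lambda\frac d{ds}\Big(\lambda\int h\e^2\Big)\le-\frac12\int\varphi(\e_y^2+\e^2)+CB\cD\le-\frac{\cN}{2B^2}+CB\cD.
\]
Multiply by $\lambda$ and integrate.
\end{proof}

\section{Rigidity of the dynamics and proof of Theorem \ref{T}}

\subsection{Consequences of the monotonicity formulas}
By \eqref{altME} and \eqref{orth}, $|\cM(0)|\lesssim\alpha_0$. If $\cM(s)\ge0$, then $\int_0^s\cD\lesssim B\alpha_0$ by \eqref{monoM}, and so $\|\e(s)\|^2\lesssim B\alpha_0$ by \eqref{mod}. Since $\alpha_0\ll\alpha^*$,
\begin{equation}\label{inner}
\cM(s)\ge0\quad\Longrightarrow\quad u(t(s))\in\cT_{\alpha^*,\gamma}.
\end{equation}

\begin{lemma}[Solutions which stay in the tube]\label{Lstay}
Assume that $t^*=\infty$. Then:
\begin{enumerate}
\item $s^*=\infty$ and $\int_0^\infty\cD<\infty$. As $s\to\infty$, $a\to0$ and $\omega$ has a limit $\omega_\infty\ge0$.
\item $\cM\ge0$ and $u\in\cT_{\alpha^*,\gamma}$ at all times, and $M(u_0)\ge M(Q)$.
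\item If $\int_{s-1}^s\cN\to0$ as $s\to\infty$, then $\cN(s)\to0$, and so $\e(s)\to0$ in $H^1_{\rm loc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{altME}, $\cM$ is bounded, so $\cD$ is integrable on $[0,s^*)$. If $s^*$ were finite, then $|\beta|\lesssim1+\cD$ would be integrable. Then $\lambda$ and $t=\int\lambda^3ds$ would be bounded, contradicting $t^*=\infty$. By \eqref{mod}, $a^2+|(a^2)_s|\lesssim\cD$, so $a\to0$. Again by \eqref{mod}, $\|\e\|^2$ converges. By \eqref{cons}, $M(\cQ_\omega)$ converges, and hence so does $\omega$ by Lemma \ref{Lground}.

(2) By \eqref{defME}, $\cM\ge2a-KaJ/B$, which tends to $0$. As $\cM$ is nonincreasing, it is nonnegative, and \eqref{inner} applies. Similarly $M(u_0)\ge M(Q)+2a\to M(Q)$.

(3) Choose $\tau=\tau(s)\in[s-1,s]$ with $\cN(\tau)\to0$. Then $\cE(\tau)$ is bounded, by \eqref{exp}. Since $|\beta|\lesssim\cD^{1/2}+\cD$, we have $\lambda/\lambda(s)\to1$ uniformly on $[s-1,s]$. Since $\cM$ converges, \eqref{monoE} gives $\cE(s)\le\cE(\tau)+o(1)$. Using \eqref{F} at both times, together with (1), we find $\cN(s)\lesssim\cN(\tau)+o(1)$.
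\end{proof}

\begin{lemma}[Trapping]\label{Ltrap}
There is $c_*=c_*(q)>0$ such that, if
\begin{equation}\label{trap}
|a|+\cN<c_*\omega
\end{equation}
at some time $s_0<s^*$, then $t^*=\infty$ and $\omega_\infty>0$.
\end{lemma}

\begin{proof}
Let $\lambda_0=\lambda(s_0)$ and $\omega_0=\omega(s_0)$. For small $c_*$, \eqref{exp} gives $\cE(s_0)\le-\frac12mk\omega_0$ and $\cM(s_0)\lesssim\omega_0$. Let $[s_0,s_1)\subset[0,s^*)$ be the maximal interval starting at $s_0$ on which $\cE<0$. On it, \eqref{low} and \eqref{monoM} give
\begin{equation}\label{tr1}
0<\omega+|\cE|\lesssim\cM\le\cM(s_0)\lesssim\omega_0.
\end{equation}
In particular $\lambda\gtrsim\lambda_0$, with a constant independent of $B$. For large $B$, \eqref{monoE} yields
\begin{equation}\label{tr2}
\frac\cE{\lambda^2}\le\Big(-\frac{mk}2+\frac CB\Big)\frac{\omega_0}{\lambda_0^2}\le-\frac{mk}4\,\frac{\omega_0}{\lambda_0^2}\qquad\text{on }[s_0,s_1).
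\end{equation}
Hence $s_1=s^*$. By \eqref{tr1} and \eqref{inner}, $u$ remains in $\cT_{\alpha^*,\gamma}$ up to $t^*$. Since $\kappa=2\alpha^*$, this forces $t^*=\infty$. Finally \eqref{tr1} and \eqref{tr2} give $\lambda\lesssim\lambda_0$, so $\omega_\infty>0$.
\end{proof}

\subsection{Rigidity of the dynamics}\label{Srigid}
We now fix $B=B(q)$ so that all the above holds and the factor $C/B$ in \eqref{monoE} is at most $1/4$. From here on, constants may depend on $B$. Theorem \ref{T} is contained in the following proposition.

\begin{proposition}[Rigidity]
The solution is in the regime
\begin{itemize}
\item {\rm(Exit)} if $t^*<\infty$;
\item {\rm(Soliton)} if $t^*=\infty$ and $\omega_\infty>0$;
\item {\rm(Blow down)} if $t^*=\infty$ and $\omega_\infty=0$.
\end{itemize}
The regimes are mutually exclusive, and each occurs in $\cA_{\alpha_0}$. The first two are open in $\cB_{\alpha_0}$ for the $H^1$ topology.
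\end{proposition}

\begin{proof}
\emph{1. The exit case.} If $t^*<\infty$, then the $L^2$ distance from $u(t^*)$ to the solitary waves is $2\alpha^*$, so $u(t^*)\notin\cT_{\alpha^*,\gamma}$. If $t^*=\infty$, then $u$ never leaves $\cT_{\alpha^*,\gamma}$, by Lemma \ref{Lstay}.

\medskip
\emph{2. The soliton case.} Let $t^*=\infty$ and $\omega_\infty>0$. Then $\lambda\to\lambda_\infty=(\gamma/\omega_\infty)^{1/m}$. By \eqref{tail}, $\cN$ is integrable, so $\cN\to0$ by Lemma \ref{Lstay}(3). This gives the convergence in $H^1_{\rm loc}$. Since $|\nu|\lesssim\cD^{1/2}+\cD$, we have $\int_0^s|\nu|=o(s)$. From $x_s=\lambda(1+\nu)$ and $t_s=\lambda^3$ we conclude that $x/t\to\lambda_\infty^{-2}$.

\medskip
\emph{3. The blow-down case.} Let $t^*=\infty$ and $\omega_\infty=0$, so that $\lambda\to\infty$. Since $\cM\ge0$, \eqref{monoM} gives $\int_s^\infty\cD\lesssim\cM(s)$. By \eqref{mod} and the Cauchy--Schwarz inequality, for $s'<s''$,
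\begin{equation}\label{CS}
\int_{s'}^{s''}(\sigma+|a|)\lesssim\sqrt{(s''-s')\cM(s')}+\cM(s').
\end{equation}
Since $|(\log\lambda)_s|\le\sigma$ and $\cM\lesssim\alpha_0$ is small, it follows that
\begin{equation}\label{double}
\lambda(s'')=2\lambda(s')\quad\Longrightarrow\quad(s''-s')\,\cM(s')\gtrsim1.
\end{equation}
For $n\ge1$, let $s_n$ be the first time at which $\lambda=2^n$, and set
\[
\omega_n=\gamma2^{-mn},\qquad H_n=\sup_{s\ge s_n}(\cM+\omega)<\infty.
\]
By \eqref{tail} and dominated convergence,
\begin{equation}\label{small}
2^{-n}\int_0^{s_n}\lambda\cN\lesssim2^{-n}C(u_0)+\int_0^\infty\min(1,2^{-n}\lambda)\,\cD\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}

\textbf{Step 1: $H_n\lesssim\omega_n$ for large $n$.} Let $s'\ge s_n$ be the last time before $s_{n+2}$ at which $\lambda=2^n$. Let $s''$ be the first time after $s'$ at which $\lambda=2^{n+1}$. By \eqref{small}, $\int_{s'}^{s''}\cN=o(1)$. By \eqref{double}, there is then $\tau\in[s',s'']$ with $\cN(\tau)\le o(1)H_n$. So \eqref{F} gives
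\[
\cE(\tau)+\cM(\tau)\le R_n,\qquad\text{where }R_n=C\omega_n+o(1)H_n>0.
\]
On $[\tau,s_{n+2}]$ we have $\lambda\ge2^n\ge\lambda(\tau)/2$. We apply \eqref{monoE} on this interval and multiply by $\lambda^2(\tau)$. With $\theta=\lambda^2(\tau)/\lambda^2(s_{n+2})\in[\frac1{16},\frac14]$, we get
\[
\theta\,\cE(s_{n+2})+\cM(s_{n+2})\le\cE(\tau)+\cM(\tau)\le R_n.
\]
Now $\cM\ge0$, and $\cE\ge-\frac32\cM$ by \eqref{low}. Hence
\[
\cE(s_{n+2})\le16R_n,\qquad\cM(s_{n+2})\le2R_n.
\]
Let $\bar s$ be a point where $\lambda$ attains its minimum on $[s_{n+2},\infty)$. Then \eqref{monoE} on $[s_{n+2},\bar s]$ gives $\cE(\bar s)\le17R_n$, and \eqref{low} gives $\omega(\bar s)\lesssim R_n$. Since $\omega(\bar s)$ is the maximum of $\omega$ on $[s_{n+2},\infty)$ and $\cM$ is nonincreasing, $H_{n+2}\lesssim R_n$. That is,
\[
\frac{H_{n+2}}{\omega_{n+2}}\le C+o(1)\,\frac{H_n}{\omega_n}.
\]
Therefore $\limsup H_n/\omega_n\le C$.

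\textbf{Step 2: The doubling time.} Let $n$ be large and $T_n=s_{n+1}-s_n$. By Step 1 and the definition of $s_{n+1}$,
\[
\lambda\asymp2^n,\qquad\omega\asymp\omega_n,\qquad\cM\lesssim\omega_n\qquad\text{on }[s_n,s_{n+1}].
\]
Thus \eqref{double} gives $T_n\omega_n\gtrsim1$, and \eqref{small} gives
\begin{equation}\label{small2}
\int_{s_n}^{s_{n+1}}\cN\to0.
\end{equation}
Since $\omega_\infty=0$, Lemma \ref{Ltrap} shows that $c_*\omega\le|a|+\cN$ at all times. We integrate this over $[s_n,s_{n+1}]$ and use \eqref{CS} and \eqref{small2}:
\[
T_n\omega_n\lesssim\sqrt{T_n\omega_n}+o(1).
\]
We conclude that
\begin{equation}\label{Tn}
T_n\asymp\omega_n^{-1}=\gamma^{-1}2^{mn}.
\end{equation}

\textbf{Step 3: Conclusion.} By \eqref{CS} and \eqref{Tn}, $\int_{s_n}^{s_{n+1}}\lambda|\nu|\lesssim2^n$. Summing geometric series, we obtain for $s\in[s_n,s_{n+1}]$ and $n$ large
\[
t=\int_0^s\lambda^3\asymp\gamma^{-1}2^{(m+3)n},\qquad x=\int_0^s\lambda+O(2^n)\asymp\gamma^{-1}2^{(m+1)n}.
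\]
So $\lambda^{m+3}\asymp\gamma t$ and $x\asymp t/\lambda^2$. As $m+3=(q+1)/2$, this is \eqref{rates}. Since $T_n\to\infty$, \eqref{small2} implies $\int_{s-1}^s\cN\to0$. By Lemma \ref{Lstay}(3), $\cQ_\omega+\e\to Q$ in $H^1_{\rm loc}$.

\medskip
\emph{4. Exclusivity, stability and nonemptiness.} By definition, (Exit) excludes the other two regimes. Suppose that (Blow down) holds with any functions $\lambda(t)$, $x(t)$. By weak convergence,
\[
\big\|\lambda^{1/2}u(t,\lambda\cdot+x)-Q\big\|^2\to M(u_0)-M(Q)\lesssim\alpha_0.
\]
Since $\lambda\to\infty$, the mass of $u(t)$ on intervals of any fixed length is eventually $O(\alpha_0)$, uniformly in their position. This excludes (Soliton). Hence the three conditions in the proposition characterize the regimes.

Let $u$ be in (Exit). Then $u(t^*)$ is at distance $2\alpha^*$ from the solitary waves. By continuous dependence, solutions with nearby data are outside $\cT_{\alpha^*,\gamma}$ at that time.

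Let $u$ be in (Soliton). Then $|a|+\cN\to0$ and $\omega\to\omega_\infty>0$, so \eqref{trap} holds at some time $t_0$. Solutions with nearby data stay in $\cT_{\kappa,\gamma}$ on $[0,t_0]$, and by Lemma \ref{Ldec} they satisfy \eqref{trap} at $t_0$. By Lemma \ref{Ltrap} they are in (Soliton).

By \eqref{decay} and $\gamma\ll\alpha_0$, the profile $\cQ_\gamma$ belongs to $\cA_{\alpha_0}$, and it leads to (Soliton). For small $\delta>0$, the function $(1-\delta)Q$ belongs to $\cA_{\alpha_0}$. Its mass is less than $M(Q)$, so it leads to (Exit) by Lemma \ref{Lstay}(2). The segment joining these two data lies in the convex set $\cA_{\alpha_0}$. It is connected, so it is not covered by the two disjoint open regimes. It therefore contains data leading to (Blow down).
\end{proof}

\appendix
\section{Proof of Lemma \ref{Ldec}}\label{App}
For $(\theta,\xi,v,\omega_1)$ near $(1,0,Q,0)$ in $\R^2\times L^2\times\R$, let
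\[
\Phi=\big((\tilde\e,\Lambda Q),(\tilde\e,y\Lambda Q)\big),\qquad\tilde\e=\theta^{1/2}v(\theta\cdot+\xi)-\cQ_{\omega_1\theta^{-m}}.
\]
Moving the dilation and the translation onto the test functions shows that $\Phi$ is $C^1$. It vanishes at $(1,0,\cQ_{\omega_1},\omega_1)$, and its Jacobian in $(\theta,\xi)$ at $(1,0,Q,0)$ is $\|\Lambda Q\|^2\,{\rm Id}$. By the implicit function theorem, $\Phi=0$ has a unique solution $(\theta,\xi)$ in a fixed neighborhood of $(1,0)$. This solution is $C^1$ in $(v,\omega_1)$, and so
\[
|\theta-1|+|\xi|+\|\tilde\e\|\lesssim\|v-\cQ_{\omega_1}\|.
\]

For $t<t^*$, choose $\lambda_1$, $x_1$, $\omega_1$ and $v$ as in Lemma \ref{Lapriori}, so that $\omega_1\le\kappa$. At $t=0$ choose $(\lambda_1,x_1)=(1,0)$. Then $\lambda=\lambda_1\theta$ and $x=x_1+\lambda_1\xi$ satisfy \eqref{orth}.

Two choices of $(\lambda_1,x_1)$ give rescaled translates of $Q$ at distance $O(\kappa)$ in $L^2$. Their relative scale and position are therefore close to $(1,0)$. By the uniqueness above, they give the same $(\lambda,x)$. Thus $(\lambda,x)$ is a continuous function of $u(t)\in L^2$, and $\e\in H^1$ is a continuous function of $u(t)\in H^1$.

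Finally $u\in C^1([0,\infty),H^{-2})$, so the two orthogonality conditions are $C^1$ equations in $(t,\lambda,x)$. A second application of the implicit function theorem shows that $\lambda$ and $x$ are $C^1$ in time. \qed

\end{document}
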